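# Multiple quantum coherence signals of a thermal vapor: separating retarded dipole-dipole interactions from independent atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive closed expressions, without adjustable parameters, for the multiple quantum coherence signals of a dilute thermal vapor driven by a train of four-pulse bursts. Independent atoms emit signals of every order, and these survive the Doppler average. For a recent potassium experiment, they give a double quantum signal about twice as strong as the observed one. With hyperfine structure, they give a weak-field anisotropy of 1.31, against the measured 1.35(4). Both observations had been attributed to retarded dipole-dipole interactions. We compute the leading signal that these interactions do produce in a bulk vapor, and find it to be of first order in the coupling. We prove that two random signs per cycle isolate this signal by cancelling the independent-atom contribution exactly, at any repetition rate and pulse area.

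*Introduction.—* Dilute alkali vapors respond to ultrashort pulses at sums of their transition frequencies [1–4]. A single atom has no resonance there, and the origin of these multiple quantum coherence (MQC) signals has been debated [5,6]. Ames *et al.* [7] traced them to far-field photon exchange between two atoms.

The most detailed comparison with experiment is due to Shatokhin *et al.* [8]. In potassium they measured a D₂ fluorescence anisotropy of 1.35(4), where they expected 2.25 for independent atoms. They also found a ratio of about 13 between the single quantum (1QC) and double quantum (2QC) peaks. Their three-atom calculation, extrapolated to the vapor by a rescaling ansatz, gives 1.2(1) and about 28. They concluded that independent emitters are excluded.

Here we replace the extrapolation by an average over all atoms and velocities. We also restore three ingredients omitted in Ref. [8]: the memory between laser cycles, the nuclear spin, and phase-matched forward scattering. The first two show that neither observation excludes independent emitters. The third gives the dominant interaction signal, and we show how to detect it without a single-atom background.

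Several of our tools are known. Osipov and Pullerits [9] computed accumulation effects for a two-level system under phase-modulated pulse trains. Ref. [8] cites them, but argues that four-pulse excitation of a Doppler-broadened vapor is immune. The steady state of a periodically kicked atom [10], accumulated echoes [11], hyperfine depolarization [12], phase cycling [13], and propagation effects in four-wave mixing [14] are all established. To our knowledge, the thermal MQC amplitudes (3), (4) and (6) and the all-order cancellation (7) are new.

*Excitation scheme.—* Each cycle, of duration $T_c$, contains a burst of four pulses $j=0,\dots,3$, which propagate along $\hat{\mathbf z}$ and are polarized along $\hat{\mathbf x}$. They have area $\vartheta$, slowly swept phases $\varphi_j$, and arrival times $t_j$, with $t_2-t_1=\tau$ and $t_1-t_0=t_3-t_2=t'$.

Lock-in detection extracts the coefficient $A_{\mathbf n}$ of $\exp(i\sum_jn_j\varphi_j)$ in the photon yield per atom and cycle. Its order is $\kappa=n_2+n_3$. The 1QC signal has $\mathbf n=(0,-1,1,0)$, and the 2QC signal has $\mathbf n=(-1,-1,1,1)$. We omit the optical phase factor, which only fixes the position of a peak.

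The potassium vapor of Ref. [8] has density $n_0=5\times10^{14}\,\mathrm{m^{-3}}$ and length $L=5$ cm. The lifetime is $1/\gamma=26.4$ ns, the wave number is $k=8.19\times10^6\,\mathrm{m^{-1}}$, and the rms Doppler shift is $\Delta=k\bar v=2.05\times10^9\,\mathrm{s^{-1}}$. The supplement of Ref. [8] gives $\vartheta\approx0.3$ and $T_c\approx10$ ns. The stated pulse energy, duration and intensity imply a beam waist $w\approx70\,\mu$m. The delay $t'=577$ fs is one fine-structure period, so we set $(\omega_2-\omega_1)t'=2\pi$.

The lines D$_a$, $a=1,2$, have strengths $f_1=1/3$ and $f_2=2/3$. We write
$$x_a=f_a\vartheta^2/4,\qquad g=\gamma T_c/2,\qquad \lambda=e^{-\gamma T_c}.$$

*Theoretical analysis.—* We start from the master equation used in Refs. [7,8],
$$\dot\rho=\sum_\alpha\mathcal L_\alpha\rho+\Big(i\sum_{\alpha\ne\beta}\sum_{\mu\nu}T_{\mu\nu}(\mathbf r_\alpha-\mathbf r_\beta)\,[D^\dagger_{\alpha\mu},D_{\beta\nu}\rho]+\mathrm{H.c.}\Big).\tag{1}$$
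Here $\mathcal L_\alpha$ drives and damps atom $\alpha$, and $\mathbf D_\alpha$ is its dipole lowering operator. In the far field, $\mathbf T(\mathbf r)=(3\gamma/4)(e^{ikr}/kr)(1-\hat{\mathbf r}\hat{\mathbf r})$. As in Ref. [8], pulses are instantaneous, and both lines share one decay rate and one Doppler shift. We use $\gamma\ll\Delta$, $\gamma\tau\ll1$, $\Delta t'\ll1$, $\kappa\tau\ll T_c$ and $\Delta T_c\gg1$.

First set $\mathbf T=0$. Within one burst, a 2QC signal would require pulses 0 and 1 both to raise the coherence order of the same atom, which is impossible. The lock-in, however, does not register the cycle in which a pulse acts. Pulses 1 and 2 can create a *population* modulated by $\varphi_2-\varphi_1$. A fraction $\lambda\approx0.68$ survives to the next cycle, where it bleaches the excitation by pulses 0 and 3. The product has exactly the 2QC phase signature. Since a population bridges the two cycles, Doppler dephasing does not remove it.

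For a single line, all such processes can be summed (derivations are in the Supplemental Material). Let $p$ be the probability that one burst excites a ground-state atom. For any pulse area, the Doppler-averaged steady-state yield is
$$F(p)=\frac{p}{\sqrt{1+p(2-p)/\sinh^2g}}.\tag{2}$$
The linear yield $F=p$, which contains no 2QC signal, is recovered only for $p\ll\sinh^2g$.

Now take a Gaussian beam with on-axis value $x\ll1$, and let $\xi=\sinh g/\sqrt{2x}$ be arbitrary. Every harmonic $\mathbf n\neq0$ with $\sum_jn_j=0$ is then given by
$$A_{\mathbf n}=-2x\xi\,e^{-\kappa^2\Delta^2\tau^2/2}\int_0^\infty\frac{dq}{q^2}\,(1+\xi q)\,e^{-\xi q}\prod_jJ_{n_j}(q).\tag{3}$$
The product of Bessel functions is $-J_0^2J_1^2$ for 1QC and $J_1^4$ for 2QC. The 2QC signal therefore never vanishes, and its sign is opposite to that of the 1QC signal. Taking $\mathbf n=(0,-\kappa,\kappa,0)$ shows that every order $\kappa$ is present.

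With both lines and no nuclear spin, which is the atomic model of Ref. [8], all three 2QC peaks appear. Let $A^{(a)}_{ab}$ be the yield on line $a$ that oscillates at $\omega_a+\omega_b$. For uniform illumination, to order $\vartheta^4$,
$$A^{(a)}_{ab}=-4x_ax_b\,C\big((\omega_a-\omega_b)T_c\big)\,e^{-2\Delta^2\tau^2},\tag{4}$$
$$C(\chi)=R_0+R_\chi^*+2\,\mathrm{Re}\big[R_\chi(1+R_0+R_\chi)\big],\qquad R_\chi=\frac{\lambda e^{i\chi}}{1-\lambda e^{i\chi}}.$$
In particular, $C(0)=1/\sinh^2g$.

The angular distribution is sensitive to the nuclear spin. The pulses do not resolve the hyperfine structure, but the electronic alignment precesses during the whole lifetime [12]. The D₁ fluorescence remains isotropic. For the D₂ peak, the ratio of the yields along $\hat{\mathbf y}$ and $\hat{\mathbf x}$ is
$$\frac{A_y}{A_x}=\frac{4+\eta G}{4-2\eta G}.\tag{5}$$
Here $\eta=0.911$ accounts for the collection angle of 0.38 sr, and $G$ is the hyperfine depolarization factor. Equation (5) holds at any pulse area for isolated bursts, and to order $\vartheta^2$ for any $T_c\gg1/\Delta$.

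We now restore $\mathbf T$. References [7,8] discard all terms with position-dependent phases, so their interaction signal starts at order $\mathbf T\mathbf T^*$. However, the first-order term carries the phase $k(r-z)$, with $\mathbf r$ the interatomic vector. This phase is stationary along the beam, so the term survives the average. Summing over all upstream atoms gives, to order $\vartheta^4$ at depth $z$ in the cell,
$$A^{(a)}_{ab}\big|_{\rm int}=+2\sqrt2\,\frac{\zeta(z)}{\ell_a}\,x_ax_b\,e^{-\Delta^2\tau^2},\tag{6}$$
$$\frac1{\ell_a}=\sqrt{\frac\pi2}\,\frac{3\pi f_an_0\gamma}{k^2\Delta},\qquad \zeta(z)=\frac{zI_4(z)+\int_0^zI_4(z')\,dz'}{2I_2}.$$
Here $\ell_a$ is the photon mean free path at line center. The integrals $I_m(z)=\int|u|^m d^2r_\perp$ are taken over the beam profile $u$, normalized to unit maximum. Equation (6) holds for any paraxial beam, diffraction included, at leading order in $L/\ell_a$ and $w/\zeta$. It requires no matching of atomic velocities.

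Finally, we separate the two contributions. In cycle $m$, multiply the fields of pulses 0 and 1 by $\sigma_m$, and those of pulses 2 and 3 by $\sigma'_m$. Choose all signs independently, with equal probabilities for $\pm1$. For independent atoms, the mean signal outside the forward diffraction lobe then obeys
$$\overline{A_{\mathbf n}}=0\qquad\text{for all }\kappa\ne0.\tag{7}$$
This holds for any repetition rate, pulse area, pulse shape, hyperfine structure, static magnetic field, and atomic trajectory. It requires a linear detector, non-overlapping pulse pairs, and rotating-wave coupling between one ground and one excited manifold.

The interaction signal (6) is multiplied by $\sigma_m^2\sigma_m'^2=1$ and is unchanged. A 2QC signal that survives the random signs is therefore a witness of interatomic coupling.

*Spectra and anisotropy of MQC signals.—* Table I compares these results with Ref. [8].

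| | Measured [8] | Rescaled three-atom theory [8] | Independent atoms |
|---|---|---|---|
| $A_y/A_x$, D₁ and 2D₁ | ≈ 1 | ≈ 1 | 1 |
| $A_y/A_x$, D₂ | 1.35(4) | 1.2(1) | 1.31 |
| Peak ratio D₂/2D₂ | ≈ 13 | ≈ 28 | 5.6 or 11 |

TABLE I. The anisotropies in the last column are leading-order values. The two peak ratios are for instrument-limited and Doppler-limited lines, respectively.

Without nuclear spin, $G=1$, and Eq. (5) returns the benchmark 2.25 of Ref. [8]. The known hyperfine constants of natural potassium [15] give $G=0.380$, and hence $A_y/A_x=1.31$. This is within one standard deviation of the measurement.

For the peak ratio, we apply Eq. (3) to the D₂ line alone, with $x_2=0.015$ and $\xi=1.10$. Although each pulse is weak, the train is saturating. The 1QC and 2QC interferograms have amplitudes in the ratio 5.6. For Doppler-limited lines, as used in the theory of Ref. [8], the 2QC peak is twice as wide, and the ratio of peak heights becomes 11. The measured lines are instrument-limited, so 5.6 is the appropriate comparison. Independent atoms thus give about twice the observed 2QC signal.

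The interaction signal is far smaller. We find $\ell_2=0.92$ m. At a focus in the middle of the cell, $\zeta\approx1.1$ cm, and the ratio 2D₂/D₂ is
$$2\sqrt2\,x_2\,\zeta/\ell_2\approx5\times10^{-4}.$$
For any position of the focus, $\zeta\le L/2$. Equation (6) therefore supplies less than 2% of the observed ratio $1/13$. The double scattering of Ref. [8] is smaller still, by an estimated factor $w/\zeta\sim10^{-2}$.

Equation (6) also predicts what remains under sign randomization, for weak pulses. Without nuclear spin, the peaks 2D₁, D₁D₂ and 2D₂ have angle-averaged weights $1:6:8$, and anisotropies 1, 1.65 and 2.25. Three further features distinguish the two mechanisms:

- The interaction signal has the sign of the 1QC signal, and the accumulation signal has the opposite sign.
- Its ratio to the 1QC signal is proportional to the density. For accumulation, the ratio is independent of the density.
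- Its Doppler width is $\sqrt2\Delta$, because two independent velocities enter. Accumulation gives $2\Delta$.

The comparison with experiment has limits. We have treated saturation and hyperfine structure separately. The value 5.6 neglects hyperfine pumping and the D₁ line, and the value 1.31 neglects saturation. The cross peak in Eq. (4) depends on $(\omega_2-\omega_1)T_c$ modulo $2\pi$, which Ref. [8] does not report. Accumulation also says nothing about experiments with $\gamma T_c\gg1$, such as those modeled in Ref. [7]. None of these limits affects Eq. (7).

*Conclusion.—* Neither the reduced anisotropy nor the strong 2QC signal of Ref. [8] requires interatomic coupling. Retarded dipole-dipole interactions do generate a 2QC signal. In a narrow beam it arises from forward scattering, and its size is set by the optical depth. Two random signs per cycle make it accessible without lowering the repetition rate.

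## Supplemental Material

### Accumulation effects

*Steady state of a single line.—* A burst is a rotation of the Bloch vector. By the Euler decomposition, it is a rotation about the $X$ axis placed between two rotations about the $Z$ axis. The latter commute with the free evolution, and we absorb them into the precession angle $\theta$ per cycle.

The burst thus maps $(X,Y,Z)$ to $(X,Y',Z')$, with
$$Y'=cY-sZ,\qquad Z'=sY+cZ,\qquad c=1-2p,\quad s^2=1-c^2.$$
The map over a full cycle is a contraction. Its unique fixed point satisfies
$$X+iY=\sqrt\lambda\,e^{i\theta}(X+iY'),\qquad Z+1=\lambda(Z'+1).$$
Eliminating $X$ gives $Y=\nu Y'$, where
$$\nu=\frac{\sqrt\lambda\cos\theta-\lambda}{1-\sqrt\lambda\cos\theta}.$$
Hence $Z'=Z(c-\nu)/(1-c\nu)$. The number of photons emitted per cycle is then (compare Ref. [10])
$$N=\frac{Z'-Z}{2}=\frac{p(1-\lambda)(1+\nu)}{1-\lambda c+\nu(\lambda-c)}=\frac{p\sinh g}{\cosh g-(1-p)\cos\theta}.\tag{S1}$$

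The longitudinal velocity $v$ enters $\theta$ through $kvT_c$. It also enters the pulse phases $\Phi_j=\varphi_j-(\omega-kv)t_j$. Expand $N$ in a Fourier series in $kvT_c$ and the $\Phi_j$. The term with indices $m$ and $\mathbf n$ has the Maxwell average
$$\exp[-\Delta^2(mT_c+\kappa\tau)^2/2].$$
Since $\Delta T_c\approx20$, only $m=0$ remains. The thermal average therefore amounts to a uniform average over $\theta$, together with the envelope in Eq. (3). The mean of $(A-B\cos\theta)^{-1}$ is $(A^2-B^2)^{-1/2}$, which gives Eq. (2).

*Harmonics.—* For weak pulses, $p=xS^2+O(x^2)$, with $S=|\sum_je^{i\Phi_j}|$. At fixed $\xi$,
$$F=xS^2(1+S^2/\xi^2)^{-1/2}+O(x^2).$$
The transit time $2w/\bar v\approx0.6\,\mu$s is much longer than $1/\gamma$, so atoms follow the local steady state. In a Gaussian beam, the area element is $I_2\,dy/y$, with $y=|u|^2$. The yield, divided by $I_2$, is
$$\int_0^1\frac{xS^2\,dy}{\sqrt{1+yS^2/\xi^2}}=2x\xi\Big(\sqrt{\xi^2+S^2}-\xi\Big).\tag{S2}$$

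Next we use
$$\sqrt{\xi^2+S^2}-\xi=\int_0^\infty\frac{dq}{q^2}(1+\xi q)e^{-\xi q}\,[1-J_0(qS)].\tag{S3}$$
Both sides vanish as $\xi\to\infty$. Their $\xi$ derivatives agree because $\int_0^\infty e^{-\xi q}J_0(qS)\,dq=(\xi^2+S^2)^{-1/2}$.

The Jacobi–Anger expansion gives
$$J_0(qS)=\int_0^{2\pi}\frac{d\psi}{2\pi}\,e^{iq\sum_j\sin(\Phi_j-\psi)}=\sum_{\sum_jn_j=0}\ \prod_jJ_{n_j}(q)\,e^{in_j\Phi_j}.$$
Inserting this into Eqs. (S2) and (S3) proves Eq. (3).

For $\xi=1.10$, the moduli of the two integrands are:

| $q$ | 0 | 0.5 | 1 | 1.5 | 2 | 2.5 | 3 |
|---|---|---|---|---|---|---|---|
| 1QC | 0.2500 | 0.1849 | 0.0793 | 0.0184 | 0.0015 | 0.0000 | 0.0001 |
| 2QC | 0 | 0.0123 | 0.0262 | 0.0219 | 0.0098 | 0.0023 | 0.0002 |

The trapezoidal rule gives 0.205 and 0.0364, whose ratio is 5.6.

*Both lines.—* With the quantization axis along $\hat{\mathbf x}$, the pulses conserve $m_J=\pm1/2$. The sum of the two blocks of the density matrix obeys the equations of a three-level atom, with ground state $|0\rangle$ and excited states $|a\rangle$. In the interaction picture,
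$$D^\dagger(s)=|e_s\rangle\langle0|,\qquad |e_s\rangle=\sum_a\sqrt{f_a}\,e^{i(\omega_a-kv)s}|a\rangle.$$

At order $\vartheta^4$, each pulse $j$ acts once, in some cycle $m_j$. Pulses 0 and 1 raise the coherence order, through $-i(\vartheta/2)[D^\dagger,\cdot\,]$. Pulses 2 and 3 lower it, through $-i(\vartheta/2)[D,\cdot\,]$. The order cannot leave $\{-1,0,1\}$, so the four actions form two successive pairs, each with one raising and one lowering pulse.

Let the first pair raise at time $s_+$ and lower at time $s_-$. In either time order it produces
$$M=\frac{\vartheta^2}{4}\Big(|e_{s_+}\rangle\langle e_{s_-}|-\langle e_{s_-}|e_{s_+}\rangle\,|0\rangle\langle0|\Big).\tag{S4}$$
This operator is traceless and decays at the rate $\gamma$. Write $M_{ee}$ for its excited block and $M_{00}$ for its ground-state element.

Let the second pair act at times $s'_\pm$. If it raises first, it leaves the excited block
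$$\frac{\vartheta^2}{4}\,(M_{00}-M_{ee})\,|e_{s'_+}\rangle\langle e_{s'_-}|.\tag{S5}$$
If it lowers first, the two factors are interchanged. The diagonal element $aa$ is the yield on line $a$. For each $b$, the terms $M_{00}$ and $M_{ee}$ each contribute $-x_ax_b$ times a phase.

The Doppler average imposes $m_0+m_1=m_2+m_3$ and supplies the factor $e^{-2\Delta^2\tau^2}$. Because $(\omega_2-\omega_1)t'=2\pi$, the phases acquired within bursts are common to all terms. With $\chi=(\omega_a-\omega_b)T_c$, the allowed sequences are as follows, where $+$ denotes raising and $-$ lowering:

| Sequence | Cycles | Range | Damping | Phases from $M_{00}$ and $M_{ee}$ |
|---|---|---|---|---|
| $+-+-$ | $0,0,n,n$ | $n\ge1$ | $\lambda^n$ | $1+e^{-in\chi}$ |
| $+--+$ | $0,l,l+n,2l+n$ | $l\ge1,\ n\ge0$ | $\lambda^{l+n}$ | $e^{il\chi}+e^{i(l+n)\chi}$ |
| $-++-$ | $0,l,l+n,2l+n$ | $l\ge1,\ n\ge0$ | $\lambda^{l+n}$ | $e^{-il\chi}+e^{-i(l+n)\chi}$ |

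Each sequence admits four assignments of pulse labels. For $n=0$, the two middle pulses share a burst and must keep their natural order, so only two assignments remain. The sum is $-4x_ax_b$ times
$$R_0+R_\chi^*+2\,\mathrm{Re}\big[R_\chi(\tfrac12+R_0)+R_\chi(\tfrac12+R_\chi)\big]=C(\chi),$$
which proves Eq. (4).

As a check, Eq. (2) expands as $F=p-p^2/\sinh^2g+\dots$, and the 2QC coefficient of $p^2$ is $4x^2$. This agrees with $C(0)=4R_0(1+R_0)=1/\sinh^2g$.

*Cancellation by random signs.—* Let $\Pi_e$ project onto all excited states of an atom, and define $\mathcal Z_\varphi\rho=e^{-i\varphi\Pi_e}\rho\,e^{i\varphi\Pi_e}$. The eigenvalues of $\Pi_e$ are 0 and 1. Therefore $\mathcal P=(1+\mathcal Z_\pi)/2$ deletes all optical coherences, and
$$\mathcal P\mathcal Z_\varphi=\mathcal Z_\varphi\mathcal P=\mathcal P.$$
The evolution between pulses commutes with $\mathcal Z_\varphi$.

Let $\mathcal M$ be the exact evolution through one pulse pair, along a given trajectory. In the rotating-wave approximation, a common phase $\varphi$ of both pulses turns it into $\mathcal Z_\varphi\mathcal M\mathcal Z_{-\varphi}$. For any state with $\rho=\mathcal P\rho$, the average over the sign is
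$$\frac12\sum_{\epsilon=0,\pi}\mathcal Z_{\varphi+\epsilon}\,\mathcal M\,\mathcal Z_{-\varphi-\epsilon}\,\rho=\mathcal P\mathcal M\rho.\tag{S6}$$
The result again has no optical coherence, and it does not depend on $\varphi$.

The atom starts without optical coherence, and each sign is independent of all earlier ones. By induction, the mean state never depends on the common phase of any pair. Outside the forward lobe, interference between independent atoms vanishes on averaging over positions, so the fluorescence is linear in this state. It is therefore invariant under a common shift of $\varphi_2$ and $\varphi_3$. Such a shift multiplies the harmonic $\mathbf n$ by $e^{i\kappa\varphi}$, which proves Eq. (7).

Both signs are needed. With $\sigma'_m$ alone, the sequences $+--+$ with $n=0$ survive and leave $-4x^2R_0$.

### Fluorescence anisotropy

In the $P_{3/2}$ manifold, define $Q_{\hat{\mathbf k}}=5/4-(\mathbf J\cdot\hat{\mathbf k})^2$. Its eigenvalue is $+1$ for $|m_J|=1/2$ and $-1$ for $|m_J|=3/2$. The operator for emission along $\hat{\mathbf k}$ is
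$$\mathbf D^\dagger\cdot(1-\hat{\mathbf k}\hat{\mathbf k})\cdot\mathbf D=\tfrac23\big(1-\tfrac12Q_{\hat{\mathbf k}}\big).$$
A burst that is short compared with the hyperfine periods takes an unpolarized atom to an excited state proportional to $1+Q_{\hat{\mathbf x}}$, with the nucleus unpolarized.

The hyperfine Hamiltonian is rotationally invariant. Averaged over the decay, it multiplies the rank-two moment by [12]
$$G=\sum_{F,F'}\frac{(2F+1)(2F'+1)}{2I+1}\begin{Bmatrix}F&F'&2\\ \tfrac32&\tfrac32&I\end{Bmatrix}^2L_{FF'},\qquad L_{FF'}=\frac1{1+\omega_{FF'}^2/\gamma^2}.$$
The angular distribution is thus proportional to $1-\frac12GP_2(\hat{\mathbf k}\cdot\hat{\mathbf x})$. Averaging over a cone of half-angle $\delta$ multiplies the Legendre polynomial $P_2$ by $\eta=\cos\delta\,(1+\cos\delta)/2$. This gives Eq. (5).

At order $\vartheta^2$, the Doppler average forces both pulses into the same cycle, so the result also holds for a train. The $P_{1/2}$ manifold has no electronic rank-two moment and radiates isotropically.

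For $I=3/2$,
$$G=0.27+0.35L_{32}+0.105L_{31}+0.15L_{21}+0.125L_{20}.$$
The hyperfine constants $(A,B)$ are $(6.093,\,2.786)$ MHz for ³⁹K and $(3.363,\,3.351)$ MHz for ⁴¹K [15]. With $\gamma/2\pi=6.035$ MHz, the splittings (in MHz) and depolarization factors are:

| Isotope | Abundance | 3–2 | 3–1 | 2–1 | 2–0 | $G$ |
|---|---|---|---|---|---|---|
| ³⁹K | 93.3% | 21.07 | 30.47 | 9.40 | 12.71 | 0.367 |
| ⁴¹K | 6.7% | 13.44 | 16.82 | 3.38 | 3.39 | 0.550 |

The weighted mean is $G=0.380$.

### Dipole-dipole interactions

*First order in the coupling.—* Insert the zeroth-order product state into the interaction term of Eq. (1), and trace over all atoms but one. That atom is driven by the Hamiltonian $-(ED^\dagger+E^*D)$, where $D$ is the $x$ component of its dipole operator and
$$E(\mathbf r)=n_0\int d^3r'\,T_{xx}(\mathbf r-\mathbf r')\,d(\mathbf r').$$
Here $d$ is the velocity-averaged mean dipole. Different atoms have independent velocities, so their averages factorize. The population of level $a$ changes at the rate $-2\,\mathrm{Im}(E_ad_a^*)$. As in Ref. [8], we drop terms that oscillate at $\omega_2-\omega_1$.

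For each line we remove the carrier wave and use the retarded time $t-z/c$. Near the forward direction,
$$e^{-ikz}\,T_{xx}\simeq\frac{3\gamma}{4kz}\,e^{ikr_\perp^2/2z}=i\,\frac{3\pi\gamma}{2k^2}\,K(z),$$
where $K(z)=(k/2\pi iz)\,e^{ikr_\perp^2/2z}$ is the kernel of the unitary Fresnel propagator. Other directions are not phase matched.

Set $\Lambda=3\pi n_0\gamma/k^2$, and let $\langle\cdot,\cdot\rangle$ denote the transverse scalar product. The change of the yield, integrated over the cross section, is
$$\delta N_a(z)=-\Lambda\,\mathrm{Re}\int dt\int_0^zdz'\,\big\langle d_a(z),K(z-z')\,d_a(z')\big\rangle.\tag{S7}$$
As a check, for one weak pulse Eq. (S7) reduces the yield by the fraction $z/(\sqrt2\,\ell_a)$. This is Beer's law averaged over a Gaussian line.

Now expand $d_a=d^{(1)}u+d^{(3)}|u|^2u+\dots$. Since $K(z-z')u(z')=u(z)$ and $K$ is unitary, the two fourth-order overlaps are $I_4(z)$ and $I_4(z')$. Hence
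$$\frac{\delta N_a^{(4)}}{I_2}=-\Lambda\,\zeta(z)\int dt\,\big(d^{(1)}d^{(3)*}+\mathrm{c.c.}\big).\tag{S8}$$

In the 2QC harmonic, an interaction before pulse 2 would raise one atom twice and contributes nothing. The interval between pulses 2 and 3 has relative weight $\Delta t'\ll1$. We may therefore integrate over $t>\tau$, with $t$ measured from pulse 1.

One atom is raised by pulse 0 or 1. Its dipole is
$$d^{(1)}=-i\sqrt{f_ax_a}\;e^{-\Delta^2t^2/2}.$$
The other atom receives the remaining three pulses. Lowering Eq. (S4) once more gives two equal terms for each $b$, which form an echo,
$$d^{(3)*}=-2i\sqrt{f_ax_a}\;x_b\,e^{-\Delta^2(t-2\tau)^2/2}.$$
The conjugate product does not contribute, since it would need pulses 0 and 1 on the same atom.

There are two choices for the pulse that acts on the first atom. Using $t^2+(t-2\tau)^2=2(t-\tau)^2+2\tau^2$, Eq. (S8) becomes
$$4\Lambda\zeta f_ax_ax_b\,e^{-\Delta^2\tau^2}\int_\tau^\infty e^{-\Delta^2(t-\tau)^2}dt=\frac{2\sqrt\pi\,\Lambda f_a}{\Delta}\,\zeta\,x_ax_b\,e^{-\Delta^2\tau^2},$$
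which is Eq. (6).

In a train with random signs, fourth-order terms survive only if $m_0=m_1$ and $m_2=m_3$. Pairs from different cycles then act as one burst with a delay of about $T_c$ or more. The envelope suppresses them by about $e^{-\Delta^2T_c^2}$, so Eq. (6) applies unchanged.

At short delays, hyperfine structure multiplies each dipole by a correlation function of modulus at most one. It can thus only lower the angle-averaged value of Eq. (6).

For a Gaussian beam with Rayleigh length $z_R=kw^2/2\approx2$ cm and focus at $z_f$,
$$\frac{I_4(z)}{I_2}=\frac{1}{2\,[1+(z-z_f)^2/z_R^2]}.$$
It follows that $\zeta\le L/2$. At $z=z_f=L/2$, we obtain $\zeta=\frac14[L/2+z_R\arctan(L/2z_R)]\approx1.07$ cm.

*Size of the remaining terms.—* The following is an order-of-magnitude estimate, not a rigorous bound. In the far field, the phase of $\mathbf T(t_1)\mathbf T^*(t_2)$ depends only on the relative velocity along the line joining the atoms. Its thermal average is $e^{-\Delta^2(t_1-t_2)^2}$, whose double integral over one lifetime is $\sqrt\pi/(\gamma\Delta)$.

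A 2QC signal requires both atoms to lie in the beam. The expansion parameter for double scattering is therefore
$$\frac{\sqrt\pi}{\gamma\Delta}\,n_0\int d^3r\;e^{-2r_\perp^2/w^2}\Big(\frac{3\gamma}{4kr}\Big)^2\approx1.6\,\frac{w}{\ell_2}\approx10^{-4}.$$
The shadowing of one driven atom by another along the line of sight has the same order, $w/\ell_2$. Near-field encounters are governed by $n_0/k^3\approx10^{-6}$. All of these are small compared with $\zeta/\ell_2\approx10^{-2}$.

The rescaling in Ref. [8] uses $N_{\rm det}/(k\bar r)^2$ instead, which is about 0.3 for the values of $N_{\rm det}$ and $\bar r$ chosen there. It counts all $N_{\rm det}$ atoms of the detection volume as driven, velocity-matched partners, although $\bar r$ is defined as the distance to the nearest velocity-matched atom.
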